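\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\tk{\tilde k}

\begin{document}

\title{A subordination inequality and sharp convergence to the Gibbs measure for generalized time-fractional stochastic (partial) differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convergence to equilibrium is proved for gradient equations on Hilbert spaces with a generalized time-fractional derivative. The equations have the form
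\[
\frac{d}{dt}\big(k*(X-x)\big)(t)+DU(X_t)=\xi_t,\qquad t>0,
\]
where $k$ is a singular completely monotone kernel, the energy $U$ need not be convex, and the Gaussian noise $\xi$ has covariance $k(|t-s|)$, as the fluctuation--dissipation relation requires. From every initial point the law of $X_t$ converges in total variation to the Gibbs measure $\mu$. Under a Poincar\'e inequality, and for kernels with long memory such as that of the Caputo derivative, its density with respect to $\mu$ is
\[
p_t(x,y)=1+k(t)\,\<x-m,y-m\>+o(k(t))\quad\text{in }L^2(\mu(dy)),
\]
where $m$ is the mean of $\mu$. This answers a question of Li, Liu and Lu and gives the exact rate and constant. The main tool is a dimension-free inequality which replaces the subordination formula of the linear theory. Applications include multi-well potentials and time-fractional stochastic Allen--Cahn, Cahn--Hilliard and thin film growth equations.
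\end{abstract}

\section{Introduction}\label{s1}

The main results of this paper (Theorems \ref{T1} and \ref{T2} below) determine the long-time behaviour of stochastic equations with memory of the form
\begin{equation}\label{1.1}
\partial_t^{*k}(X-x)+DU(X_t)=\xi_t,\qquad t>0,
\end{equation}
on a real separable Hilbert space $H$. Here $x\in H$ is the initial value, $U$ is an energy with weakly monotone derivative, and
\[
\partial_t^{*k}u=\frac{d}{dt}\int_0^tk(t-s)u(s)\,ds
\]
is the generalized time-fractional derivative with kernel $k$. The noise is centred Gaussian with
\begin{equation}\label{1.2}
\E\,\<\xi_t,g\>\<\xi_s,h\>=k(|t-s|)\<g,h\>,\qquad g,h\in H .
\end{equation}
This is the fluctuation--dissipation relation \cite{Ku66} at unit temperature. For
\begin{equation}\label{1.3}
k(t)=\frac{t^{-\beta}}{\Gamma(1-\beta)},\qquad 0<\beta<1,
\end{equation}
the first term in \eqref{1.1} is the Caputo derivative, and $\xi$ is a multiple of the derivative of a cylindrical fractional Brownian motion with Hurst index $1-\beta/2$.

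Liu, R\"ockner and da Silva \cite{LRS18,LRS21} proved well-posedness for time-fractional equations with monotone or weakly monotone drift and additive noise. The next question is what the solutions do as $t\to\infty$. For \eqref{1.1} statistical mechanics predicts convergence to the Gibbs measure $\mu\propto e^{-U}$. Li, Liu and Lu \cite{LLL17} proved this, with an algebraic rate, for the kernel \eqref{1.3} and a linear force, and left the nonlinear case open. Li and Liu \cite{LL19} obtained a unique limiting measure for strongly convex potentials, and Fang and Li \cite{FL20} gave numerical evidence for double wells. To the best of our knowledge the prediction has not been proved for non-convex energies, even when $H=\R$.

We prove it in finite and infinite dimensions, for every initial point and every singular completely monotone kernel. Under a Poincar\'e inequality we also find the first correction to equilibrium. For the Caputo derivative it gives
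\begin{equation}\label{1.4}
\lim_{t\to\infty}t^{\beta}\,\big\|\mathrm{Law}(X_t)-\mu\big\|_{TV}
=\frac1{2\Gamma(1-\beta)}\int|\<x-m,y-m\>|\,\mu(dy),
\end{equation}
where $m$ is the mean of $\mu$. Neither the spectral gap nor the height of any energy barrier appears in this limit. As a consequence, time averages of the stationary solution fluctuate like a fractional Brownian motion (Theorem \ref{T3}).

Let us describe the method. Linear time-fractional equations are solved by running the classical evolution up to an inverse subordinator. As stressed in \cite{LRS21}, this fails for nonlinear equations. Our main observation is that for \eqref{1.1} it survives as an inequality. Let $P_tf(x)=\E f(X_t)$, let $\mathcal L$ be the generator of the Langevin equation without memory, and let $\psi$ be the Bernstein function of $k$. Then, as operators on $L^2(\mu)$,
\begin{equation}\label{1.5}
\int_0^\infty e^{-\lambda t}P_t\,dt\ \le\ \frac{\psi(\lambda)}{\lambda}\,\big(\psi(\lambda)-\mathcal L\big)^{-1},\qquad\lambda>0 .
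\end{equation}
The right hand side is what subordination would give.

To prove \eqref{1.5} we approximate $k$ by sums of exponentials and represent $X$ as one coordinate of a reversible diffusion, whose other coordinates form a heat bath. The spectral gap of this diffusion disappears in the limit, so it cannot be used. Instead we note that moving the initial point translates the whole bath. We pay for the translation of the fast modes with the Dirichlet form and for that of the slow modes with a Gaussian integration by parts. The optimal division costs exactly $\psi(\lambda)$ (Lemma \ref{L2}). Applying the same formula twice shows that $P_tf$ is asymptotically affine, and the equation identifies the slope. Finally, the lower bound on $\psi$ that expresses strong dissipativity in \cite{LRS21} turns into a curvature bound for the diffusion. Wang's Harnack inequality \cite{Wa97} then carries the estimates from $L^2(\mu)$ to every initial point.

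We add some remarks on the literature. Equation \eqref{1.1} is the overdamped generalized Langevin equation, a standard model for subdiffusion in proteins and viscoelastic media \cite{Kou08,Go09}. The representation by auxiliary variables, and the invariance of the Gibbs measure for finitely many of them, are classical; see \cite{Zw73,OP11}, and \cite{LLL17} for the proposal to use them for \eqref{1.1}. For the equation with inertia, exponential convergence for finite sums of exponentials is proved in \cite{OP11}. For power-law kernels, existence and, in part of the range of exponents, uniqueness of invariant measures are proved in \cite{GHMN20,HMN23}. Equations with fractional noise but an ordinary time derivative, studied since \cite{Ha05}, do not satisfy \eqref{1.2}. Our variational treatment of the resolvent is in the spirit of \cite{KV86}.

The restrictions of our results are the following. The kernel is completely monotone. The energy contains a quadratic part which makes $\mu$ a measure, so the pure porous medium and $p$-Laplace equations are not included. For integrable kernels we obtain only an upper bound on the rate, which we do not claim to be sharp.

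Section \ref{s2} contains the assumptions and the main results. The estimates for the approximating diffusions are proved in Section \ref{s3}. Theorems \ref{T1} and \ref{T2} are deduced in Section \ref{s4} and Theorem \ref{T3} in Section \ref{s5}. Sections \ref{s6} and \ref{s7} give examples of kernels and of equations. The construction of solutions is in the Appendix.

\section{Framework and main results}\label{s2}

We consider two conditions on the kernel.
\begin{enumerate}[leftmargin=1.5cm]
\item[(k)] $k\in L^1_{\rm loc}([0,\infty))$ is completely monotone, $k(0+)=\infty$ and $k(\infty)=0$.
\item[(kl)] (Long memory) $\displaystyle\limsup_{t\to\infty}\frac1{tk(t)}\int_0^tk(s)\,ds<\infty$.
\end{enumerate}
Under (k) we have $k(t)=\int e^{-\theta t}c(d\theta)$ for a measure $c$ on $(0,\infty)$ of infinite mass. Put
\[
\psi(\lambda)=\int\frac{\lambda}{\lambda+\theta}\,c(d\theta),\qquad \kappa(t)=\psi(1/t).
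\]
Then $\psi(0+)=0$ and $\psi(\infty)=\infty$. For the kernel \eqref{1.3}, $\kappa(t)=t^{-\beta}$. The reciprocal of a complete Bernstein function is a Stieltjes function \cite[Theorem 7.3]{SSV12}. Hence $1/\psi$ is the Laplace transform of a completely monotone function $\tk$, and $\tk*k=1$. We write $\tilde K(t)=\int_0^t\tk(s)\,ds$.

Let $(e_j)$ be a finite or infinite orthonormal basis of $(H,\<\cdot,\cdot\>,|\cdot|)$, and let $\pi_N$ be the projection onto $H_N=\mathrm{span}\{e_j:j\le N\}$. Let $Ae_j=a_je_j$ with $a_j>0$. Let $V$ be a Banach space which is continuously embedded in $H$ and contains all $e_j$. For $\Phi:V\to\R$ the energy is
\[
U(u)=\tfrac12\<Au,u\>+\Phi(u),\qquad u\in\textstyle\bigcup_NH_N .
\]
We assume that there are $q\ge2$ and $c_0,C_1,C_2\ge0$ such that the following hold.
\begin{enumerate}[label=(H\arabic*),leftmargin=1.5cm]
\item (Gaussian reference measure) $\pi_Nu\to u$ in $V$ for all $u\in V$. For independent standard normal variables $g_j$ the series $\sum_ja_j^{-1/2}g_je_j$ converges a.s.\ in $V$. We denote its law by $\gamma$.
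\item (Growth) $\Phi\in C^1(V)$ is bounded below, is $C^2$ on each $H_N$, and
\[
\|D\Phi(u)-D\Phi(v)\|_{V^*}\le C_2(1+\|u\|_V+\|v\|_V)^{q-2}\|u-v\|_V .
\]
\item (Weak monotonicity) For $u,v\in\bigcup_NH_N$,
\[
\<A(u-v),u-v\>+{}_{V^*}\<D\Phi(u)-D\Phi(v),u-v\>_V\ge c_0\|u-v\|_V^q-C_1|u-v|^2 .
\]
\end{enumerate}
The value $c_0=0$ is allowed, and $C_1$ may be arbitrarily large. We fix $\lambda_0>0$ with $\psi(\lambda_0)>8C_1$.

The \emph{Gibbs measure} is the probability measure $\mu=Z^{-1}e^{-\Phi}\gamma$, and $m\in H$ is its mean. We write $\|\cdot\|_\mu$ and $(\cdot,\cdot)_\mu$ for the norm and scalar product of $L^2(\mu)$. Let $\mu_N$ be the probability measure on $H_N$ with Lebesgue density proportional to $e^{-U}$. For rates of convergence we use one more condition.
\begin{enumerate}[leftmargin=1.5cm]
\item[(P)] (Poincar\'e inequality) There is $\rho>0$ such that $\rho\,\mathrm{Var}_{\mu_N}(f)\le\int|\nabla f|^2d\mu_N$ for all large $N$ and all $f\in C^1(H_N)$ with bounded gradient.
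\end{enumerate}
If $\dim H<\infty$, this is the Poincar\'e inequality for $\mu$. It holds in any dimension if $\Phi$ is the sum of a convex and a bounded function, by the Bakry--\'Emery criterion and the Holley--Stroock perturbation lemma \cite{BGL14}.

As usual, \eqref{1.1} is understood after convolution with $\tk$. The coordinates of $F=\tk*\xi$ are independent centred Gaussian processes $F^j$ with
\begin{equation}\label{2.1}
F^j_0=0,\qquad \E(F^j_t-F^j_s)^2=2\tilde K(|t-s|).
\end{equation}
The computation is in the proof of Lemma \ref{L1}, and we take \eqref{2.1} as the definition of the noise. For the kernel \eqref{1.3}, $F^j$ is a multiple of a fractional Brownian motion with Hurst index $\beta/2$. For $u\in V$ put $\partial_jU(u)=a_j\<u,e_j\>+{}_{V^*}\<D\Phi(u),e_j\>_V$.

\begin{Definition}
A solution of \eqref{1.1} is a measurable process $X$ with paths in $L^q_{\rm loc}([0,\infty);V)$ such that a.s., for all $j$ and a.e.\ $t$,
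\begin{equation}\label{2.2}
\<X_t,e_j\>=\<x,e_j\>-\int_0^t\tk(t-s)\,\partial_jU(X_s)\,ds+F^j_t .
\end{equation}
\end{Definition}

\begin{Proposition}\label{P0}
Assume {\rm(k)} and {\rm(H1)--(H3)}. On a probability space carrying $F$ there are processes $X^x\in C([0,\infty);L^2(\Omega;H))$, $x\in H$, with $X^x_0=x$ and
\begin{equation}\label{2.3}
|X_t^x-X_t^y|^2\le2e^{\lambda_0t}|x-y|^2\quad\text{a.s.}
\end{equation}
The process $X^x$ is a solution for $\mu$-a.e.\ $x$, and for every $x$ if $\dim H<\infty$ or $c_0>0$. Every solution with initial value $x$ is equal to $X^x$ almost everywhere.
\end{Proposition}

In all examples of Section \ref{s7}, $X^x$ is a solution for every $x$. Let $P_t(x,\cdot)$ be the law of $X_t^x$ and $P_tf(x)=\E f(X^x_t)$. Because of the memory, $(P_t)$ is not a semigroup.

Next we define the generator without memory. Let $\mathcal FC_b^\infty$ be the space of functions of finitely many coordinates which are bounded together with all derivatives. For a finite sum $\Psi=\sum_j\Psi_je_j$ with $\Psi_j\in\mathcal FC^\infty_b$ put
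\[
\delta\Psi=\sum_j(\Psi_j\,\partial_jU-\partial_j\Psi_j).
\]
The adjoint $\nabla$ of $\delta:L^2(\mu;H)\to L^2(\mu)$ is the weak gradient. It is closed and densely defined, and we set $\mathcal L=-\nabla^*\nabla$. Thus $\mathcal L$ generates the classical Dirichlet form $\int|\nabla f|^2d\mu$ with its maximal domain. For $H=\R^d$ it is $\Delta-\nabla U\cdot\nabla$.

\begin{Theorem}\label{T1}
Assume {\rm(k)} and {\rm(H1)--(H3)}.
\begin{enumerate}[label=(\roman*)]
\item If the initial value has law $\mu$ and is independent of $F$, then $X$ is stationary and reversible. Each $P_t$ is a nonnegative self-adjoint contraction on $L^2(\mu)$.
\item {\rm(Subordination inequality)} For all $f\in L^2(\mu)$ and $\lambda>0$,
\[
\int_0^\infty e^{-\lambda t}(f,P_tf)_\mu\,dt\le\frac{\psi(\lambda)}\lambda\big(f,(\psi(\lambda)-\mathcal L)^{-1}f\big)_\mu .
\]
\item For all $x\in H$ and $t>0$ the measure $P_t(x,\cdot)$ has a density $p_t(x,\cdot)\in L^2(\mu)$, and $\|P_t(x,\cdot)-\mu\|_{TV}\to0$ as $t\to\infty$.
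\end{enumerate}
\end{Theorem}

Equality holds in (ii) if $\Phi=0$ and $f$ is linear. For $f\in L^2(\mu)$ we put
\[
h_f=\int f(y)(y-m)\,\mu(dy)\in H,\qquad Qf(x)=\<x-m,h_f\>.
\]

\begin{Theorem}\label{T2}
Assume {\rm(k)}, {\rm(H1)--(H3)} and {\rm(P)}.
\begin{enumerate}[label=(\roman*)]
\item For all $t>0$ and $f\in L^2(\mu)$,
\begin{equation}\label{2.4}
\|P_tf-\mu(f)\|_\mu\le\frac{\kappa(t)}{\rho+\kappa(t)}\,\|f-\mu(f)\|_\mu .
\end{equation}
There is a constant $C$ such that $\|p_t(x,\cdot)-1\|_\mu\le Ce^{C|x|^2}\kappa(t)$ for $x\in H$, $t\ge2$.
\item If in addition {\rm(kl)} holds, then as $t\to\infty$
\begin{equation}\label{2.5}
\sup_{\|f\|_\mu\le1}\|P_tf-\mu(f)-k(t)Qf\|_\mu=o(k(t)),
\end{equation}
and for every $x\in H$
\begin{equation}\label{2.6}
\big\|p_t(x,\cdot)-1-k(t)\<x-m,\cdot-m\>\big\|_\mu=o(k(t)).
\end{equation}
\end{enumerate}
\end{Theorem}

With the convention $\|P_t(x,\cdot)-\mu\|_{TV}=\frac12\int|p_t(x,\cdot)-1|\,d\mu$, formula \eqref{1.4} follows from \eqref{2.6}. Its right hand side is positive for every $x\ne m$.

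\begin{Theorem}\label{T3}
Let $k$ be the kernel \eqref{1.3}, assume {\rm(H1)--(H3)} and {\rm(P)}, and let $X$ be the stationary process of Theorem \ref{T1}(i). For every $f\in L^2(\mu)$, as $T\to\infty$,
\[
T^{\frac\beta2-1}\int_0^{Tt}\big(f(X_s)-\mu(f)\big)\,ds\ \Longrightarrow\ \Big(\frac2{\Gamma(3-\beta)}\Big)^{1/2}|h_f|\,B_t\qquad\text{in }C([0,1]),
\]
where $B$ is a standard fractional Brownian motion with Hurst index $1-\beta/2$.
\end{Theorem}

\section{Time-fractional equations as projections of reversible diffusions and their subordination inequality}\label{s3}

In this section $\dim H<\infty$ and (H1)--(H3) hold, so that $U\in C^2(H)$ and $\nabla^2U\ge-C_1$. We replace $\partial_t^{*k}$ by $\eps\frac d{dt}+\partial_t^{*k}$, where
\[
\eps>0,\qquad k(t)=\sum_{i=1}^Ic_ie^{-\theta_it},\qquad c_i,\theta_i>0,
\]
and call $(\eps,k)$ an \emph{elementary pair}. We put
\[
\psi(\lambda)=\eps\lambda+\sum_{i=1}^I\frac{c_i\lambda}{\lambda+\theta_i}
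\]
and define $\kappa$, $\tk$, $\tilde K$ and $F$ from $\psi$ as before. Now $\tk$ is bounded and $\eps\tk+k*\tk=1$. We assume $\psi(\lambda_0)\ge C_1$. No constant below depends on $\dim H$ or on $I$.

Since $\kappa(t)=\eps/t+\sum_ic_i/(1+\theta_it)$, a termwise comparison gives, for $0<s\le t$,
\begin{equation}\label{3.1}
\begin{gathered}
k(t)\le\kappa(t),\qquad t|k'(t)|\le\kappa(t),\qquad \kappa(t)\le\kappa(s)\le\tfrac ts\kappa(t),\\
t\kappa(t)\le\eps+\int_0^tk(r)\,dr\le2t\kappa(t).
\end{gathered}
\end{equation}
The same inequalities hold under (k), with $\eps=0$.

Let $r_0=\eps$ and $r_i=c_i/\theta_i$ for $i\ge1$. For $y=(y_0,\dots,y_I)\in H^{I+1}$ put
\[
\mathcal U(y)=U(y_0)+\frac12\sum_{i=1}^Ic_i|y_i-y_0|^2,\qquad\eta_i=c_i(y_i-y_0).
\]
With independent standard Brownian motions $W_i$ in $H$, consider
\begin{equation}\label{3.2}
r_i\,dy_i=-\nabla_i\,\mathcal U(y)\,dt+\sqrt{2r_i}\,dW_i,\qquad 0\le i\le I .
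\end{equation}
The drift is locally Lipschitz and one-sided Lipschitz, so \eqref{3.2} is globally well posed. Its semigroup $T_t=e^{tL}$ is symmetric on $L^2(\nu)$, where $\nu\propto e^{-\mathcal U}dy$. Its Dirichlet form is
\[
\mathcal E(G)=\int|DG|_*^2\,d\nu,\qquad|DG|_*^2=\sum_{i=0}^Ir_i^{-1}|\nabla_iG|^2,
\]
with core $C_c^\infty$. Under $\nu$ the variable $y_0$ has law $\mu$. Under the conditional law $\nu_x$ given $y_0=x$, the $\eta_i$ are independent with laws $N(0,c_i\,\mathrm{Id})$. We write $\overline G(x)=\nu_x(G)$, and we regard functions on $H$ as functions of $y_0$.

\begin{Lemma}\label{L1}
If $y(0)$ has law $\nu_x$, then $X=y_0$ solves \eqref{2.2} with a noise $F$ satisfying \eqref{2.1}. Consequently $P_tf=\overline{T_tf}$, and the assertions of Theorem \ref{T1}(i) hold.
\end{Lemma}

\begin{proof}
We have $d\eta_i=-\theta_i\eta_i\,dt-c_i\,dX+\sqrt{2c_i\theta_i}\,dW_i$. Hence
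\[
\eta_i(t)=\xi_i(t)-c_i\int_0^te^{-\theta_i(t-s)}dX_s,
\]
where $\xi_i$ is a stationary Ornstein--Uhlenbeck process with covariance $c_ie^{-\theta_i|t-s|}\mathrm{Id}$. Inserting this in the equation for $y_0$ gives
\begin{equation}\label{3.3}
\eps(X_t-x)+k*(X-x)(t)+\int_0^t\nabla U(X_s)\,ds=\Xi_t:=\sqrt{2\eps}\,W_0(t)+\int_0^t\sum_i\xi_i(s)\,ds .
\end{equation}
This is equivalent to \eqref{2.2} with $F_t=\int_0^t\tk(t-s)\,d\Xi_s$.

Each coordinate of $\dot\Xi$ has covariance $2\eps\delta_0(t-s)+k(|t-s|)$. Its Laplace transform in $(t,s)$ is $(\lambda+\lambda')^{-1}(\psi(\lambda)/\lambda+\psi(\lambda')/\lambda')$. Dividing by $\psi(\lambda)\psi(\lambda')$, we see that the covariance of $F^j$ has the transform
\[
\frac1{\lambda+\lambda'}\Big(\frac1{\lambda\psi(\lambda')}+\frac1{\lambda'\psi(\lambda)}\Big).
\]
This is the transform of $\tilde K(t)+\tilde K(s)-\tilde K(|t-s|)$, which proves \eqref{2.1}.

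Since $\tk$ is bounded and $\nabla U$ is locally Lipschitz, \eqref{2.2} determines $X$ as a measurable function of $(x,F)$. The last assertions follow because \eqref{3.2} is reversible and $(f,P_tg)_\mu=(f,T_tg)_\nu$.
\end{proof}

Let $\sigma_f$ be the spectral measure of $-L$ at $f$. Since $1+u\le e^u$,
\begin{equation}\label{3.4}
\|T_tf\|_\nu^2+t\,\mathcal E(T_tf)=\int(1+ts)e^{-2ts}\sigma_f(ds)\le\int e^{-ts}\sigma_f(ds)=(f,P_tf)_\mu .
\end{equation}

We turn to the basic formula. For $\lambda>0$ let $b_0=0$ and $b_i=\lambda/(\lambda+\theta_i)$ for $i\ge1$, and put
\[
\zeta=\sum_{i=1}^Ib_i\eta_i,\qquad RG=\sum_{i=0}^I(1-b_i)\nabla_iG,\qquad
v_\lambda=\sum_{i=1}^Ib_i^2c_i,\qquad w_\lambda=\sum_{i=0}^I(1-b_i)^2r_i .
\]
Under $\nu_x$ the vector $\zeta$ has law $N(0,v_\lambda\mathrm{Id})$. The Cauchy--Schwarz inequality and a direct computation give
\begin{equation}\label{3.5}
|RG|^2\le w_\lambda|DG|_*^2,\qquad v_\lambda+\lambda w_\lambda=\psi(\lambda).
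\end{equation}

\begin{Lemma}\label{L2}
For $G\in C_b^1(H^{I+1})$ and $\lambda>0$,
\begin{gather}
\nabla\overline G=\overline{\zeta G}+\overline{RG},\label{3.6}\\
\|\overline G\|_\mu^2+\frac1{\psi(\lambda)}\|\nabla\overline G\|^2_\mu\le\|G\|_\nu^2+\frac1\lambda\mathcal E(G),\label{3.7}\\
\big\|\nabla\,\overline{\zeta G}\big\|_\mu\le\sqrt2\,v_\lambda\|G\|_\nu+\big(v_\lambda w_\lambda\,\mathcal E(G)\big)^{1/2}.\label{3.8}
\end{gather}
In \eqref{3.8} matrices carry the Hilbert--Schmidt norm.
\end{Lemma}

\begin{proof}
The measure $\nu_x$ is the translate of $\nu_0$ by $(x,\dots,x)$, so $\nabla\overline G=\sum_{i\ge0}\overline{\nabla_iG}$. For $i\ge1$, Gaussian integration by parts gives $\overline{\nabla_iG}=\overline{\eta_iG}$. We apply this to the fraction $b_i$ of the $i$-th term and obtain \eqref{3.6}.

Since $\zeta$ is centred, $|\overline{\zeta G}|^2\le v_\lambda\mathrm{Var}_{\nu_x}(G)$. By \eqref{3.5} and the Cauchy--Schwarz inequality,
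\[
|\nabla\overline G(x)|^2\le(v_\lambda+\lambda w_\lambda)\Big(\mathrm{Var}_{\nu_x}(G)+\frac1\lambda\nu_x(|DG|_*^2)\Big).
\]
Integration with respect to $\mu$ gives \eqref{3.7}.

Applying \eqref{3.6} to the components of $\zeta G$, which have linear growth, and using that $\zeta$ is invariant under simultaneous translation of all $y_i$, we find
\[
\nabla\,\overline{\zeta G}=\overline{(\zeta\otimes\zeta-v_\lambda\mathrm{Id})\,G}+\overline{\zeta\otimes RG}.
\]
If $M$ is a matrix of Hilbert--Schmidt norm one, then $\<M\zeta,\zeta\>$ has mean $v_\lambda\mathrm{tr}M$ and variance at most $2v_\lambda^2$. So the first term has norm at most $\sqrt2\,v_\lambda\nu_x(G^2)^{1/2}$. By Bessel's inequality the squared norm of the second is at most $v_\lambda\nu_x(|RG|^2)$. Now \eqref{3.8} follows from \eqref{3.5}.
\end{proof}

\begin{Proposition}\label{P1}
For $f\in C_b^1(H)$, $\Psi\in C_b^1(H;H)$ and $\lambda>0$,
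\begin{equation}\label{3.9}
\lambda\int_0^\infty e^{-\lambda t}(f,P_tf)_\mu\,dt\le\|f-\delta\Psi\|_\mu^2+\psi(\lambda)\|\Psi\|_\mu^2 .
\end{equation}
If {\rm(P)} holds, then so does \eqref{2.4}.
\end{Proposition}

\begin{proof}
The left hand side of \eqref{3.9} is
\[
\lambda\big(f,(\lambda-L)^{-1}f\big)_\nu=\sup_{G\in C_c^\infty}\Big\{2(f,\overline G)_\mu-\|G\|^2_\nu-\frac1\lambda\mathcal E(G)\Big\}.
\]
Moreover,
\begin{align*}
2(f,\overline G)_\mu&=2(f-\delta\Psi,\overline G)_\mu+2(\Psi,\nabla\overline G)_\mu\\
&\le\|f-\delta\Psi\|_\mu^2+\psi(\lambda)\|\Psi\|^2_\mu+\|\overline G\|_\mu^2+\psi(\lambda)^{-1}\|\nabla\overline G\|^2_\mu .
\end{align*}
Thus \eqref{3.9} follows from \eqref{3.7}.

Now let $\mu(f)=0$. The function $G=T_tf$ is in $C_b^1$, because the flow of \eqref{3.2} has a bounded derivative. We use \eqref{3.7} with $\lambda=1/t$, then \eqref{3.4} and (P), and obtain
\[
\Big(1+\frac\rho{\kappa(t)}\Big)\|P_tf\|_\mu^2\le(f,P_tf)_\mu\le\|f\|_\mu\|P_tf\|_\mu .
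\]
This is \eqref{2.4} for $f\in C_b^1$, and by density for $f\in L^2(\mu)$.
\end{proof}

Next we prove estimates at every initial point. Choose $R_0$ with $\mu(|x|\le R_0)\ge\frac12$.

\begin{Proposition}\label{P2}
For $s>0$ there is a constant $C_s$, depending only on $s$, $R_0$, $\lambda_0$ and an upper bound for $\psi(1)$, such that for $f\in C_b^1(H)$, $x\in H$ and $t>0$,
\begin{equation}\label{3.10}
|P_sf(x)|\le C_se^{C_s|x|^2}\|f\|_\mu .
\end{equation}
Moreover, with a constant $C$ depending only on $R_0$, $\lambda_0$ and that upper bound,
\begin{equation}\label{3.11}
|\nabla P_{t+1}f(x)|^2\le Ce^{C|x|^2}\kappa(t)\,(f,P_tf)_\mu .
\end{equation}
\end{Proposition}

\begin{proof}
Give $H^{I+1}$ the Euclidean norm $|u|_r^2=\sum_ir_i|u_i|^2$. In this metric $L=\Delta-\nabla\mathcal U\cdot\nabla$, and $|DG|_*$ is the length of the gradient. Minimizing over $u_i$ shows that
\[
c_i|u_i-u_0|^2+\lambda_0r_i|u_i|^2\ge\frac{c_i\lambda_0}{\lambda_0+\theta_i}|u_0|^2,\qquad i\ge1 .
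\]
Therefore $\nabla^2\mathcal U(u,u)+\lambda_0|u|_r^2\ge(\psi(\lambda_0)-C_1)|u_0|^2\ge0$. For such a potential the gradient estimate and Wang's Harnack inequality hold (\cite{Wa97}, \cite[Section 2.3]{Wa14}):
\begin{equation}\label{3.12}
|DT_sG|_*\le e^{\lambda_0s}T_s|DG|_*,\qquad
(T_sG)^2(y)\le T_s(G^2)(y')\exp\Big(\frac{\lambda_0|y-y'|_r^2}{1-e^{-2\lambda_0s}}\Big).
\end{equation}
We claim that for bounded measurable $G$,
\begin{equation}\label{3.13}
\|T_sG\|_{L^{4/3}(\nu_x)}\le C_se^{C_s|x|^2}\|G\|_\nu .
\end{equation}
Take the weights $b_i$ belonging to $\lambda=1$. For $x'\in H$ let $h=x'-x$ and $y_i'=y_i+(1-b_i)h$. Then $|y-y'|^2_r=w_1|h|^2$. If $y$ has law $\nu_x$, then $y_0'=x'$ and $y_i'-x'=y_i-x-b_ih$. Hence $y'$ has a density $\varrho$ with respect to $\nu_{x'}$, and $\nu_{x'}(\varrho^3)=\exp(3v_1|h|^2)$. Recall that $v_1+w_1=\psi(1)$. By \eqref{3.12} and H\"older's inequality, with a constant $C'$ of the same kind as $C_s$,
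\[
\nu_x\big(|T_sG|^{4/3}\big)\le e^{C'|h|^2}\nu_{x'}\big(\varrho\,(T_s(G^2))^{2/3}\big)\le e^{(C'+v_1)|h|^2}\,\nu_{x'}\big(T_s(G^2)\big)^{2/3}.
\]
We raise this to the power $3/2$ and integrate over $\{|x'|\le R_0\}$ with respect to $\mu$. Since $\nu$ is invariant, \eqref{3.13} follows. It contains \eqref{3.10}.

For \eqref{3.11} we use \eqref{3.6} with $\lambda=1/t$ and $G=T_1(T_tf)$. For a unit vector $e$ the $L^4(\nu_x)$-norm of $\<\zeta,e\>$ is $3^{1/4}v_\lambda^{1/2}$. So \eqref{3.5}, \eqref{3.12} and \eqref{3.13} give
\begin{align*}
|\nabla P_{t+1}f(x)|&\le3^{1/4}v_\lambda^{1/2}\|T_1(T_tf)\|_{L^{4/3}(\nu_x)}+w_\lambda^{1/2}e^{\lambda_0}\,\nu_x\big(T_1|DT_tf|_*\big)\\
&\le Ce^{C|x|^2}\big(v_\lambda^{1/2}\|T_tf\|_\nu+w_\lambda^{1/2}\mathcal E(T_tf)^{1/2}\big).
\end{align*}
We conclude by the Cauchy--Schwarz inequality, \eqref{3.5} and \eqref{3.4}.
\end{proof}

The last estimate of this section identifies the leading term.

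\begin{Proposition}\label{P3}
Assume {\rm(P)}. There is a constant $C$, depending only on $\rho$, such that for $0<s\le t$ and $f\in L^2(\mu)$,
\begin{equation}\label{3.14}
\|P_tf-\mu(f)-k(t)Qf\|_\mu\le C\,\Theta(s,t)\,\|f\|_\mu,
\end{equation}
where
\[
\Theta(s,t)=\kappa(s)\kappa(t)^{1/2}+\Big(\frac st\,\kappa(s)\kappa(t)\Big)^{1/2}+\kappa(t)^2+\frac{\kappa(t)}t\int_0^t\min\{1,\kappa(r)\}\,dr .
\]
\end{Proposition}

\begin{proof}
We may assume $f\in C_b^1$, $\mu(f)=0$ and $\|f\|_\mu\le1$. Put $\ell(t)=\int\nabla P_tf\,d\mu\in H$.

\emph{Step 1: $P_tf$ is nearly affine.} Let $G=T_tf$. By \eqref{3.4} and \eqref{2.4},
\[
\|G\|_\nu^2+t\,\mathcal E(G)\le\kappa(t)/\rho .
\]
We use Lemma \ref{L2} with $\lambda=1/s$, so that $v_\lambda\le\kappa(s)$ and $w_\lambda\le s\kappa(s)$. Then
\[
\big\|\nabla\,\overline{\zeta G}\big\|_\mu\le C\kappa(s)\kappa(t)^{1/2},\qquad\|\overline{RG}\|_\mu^2\le C\,\frac st\,\kappa(s)\kappa(t).
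\]
By \eqref{3.6} and (P), applied to the components of $\overline{\zeta G}$, we get $\|\nabla P_tf-\ell(t)\|_\mu\le C\Theta(s,t)$. A second application of (P) gives
\begin{equation}\label{3.15}
\|P_tf-\<\ell(t),\cdot-m\>\|_\mu\le C\,\Theta(s,t).
\end{equation}

\emph{Step 2: the slope.} Let $X$ be stationary and put $\phi(t)=\E[f(X_0)X_t]$, so that $\phi(0)=h_f$. Integration by parts and reversibility give
\[
\ell(t)=\int P_tf\,\nabla U\,d\mu=\E[f(X_0)\nabla U(X_t)].
\]
We multiply \eqref{3.3} by $f(X_0)$ and take expectations. The noise is centred and independent of $X_0$, so after differentiation
\begin{equation}\label{3.16}
\ell(t)-k(t)h_f=-\eps\phi'(t)-\frac d{dt}(k*\phi)(t).
\end{equation}

For a unit vector $e$ let $g=\<e,\cdot-m\>$. Then $\|g\|_\mu^2\le1/\rho$ by (P), and $\<e,\phi(t)\>=(f,T_tg)_\nu$. By the spectral theorem and $ue^{-u/2}\le1$,
\[
t\,|\<e,\phi'(t)\>|\le\|T_{t/4}f\|_\nu\|T_{t/4}g\|_\nu=(f,P_{t/2}f)_\mu^{1/2}(g,P_{t/2}g)^{1/2}_\mu .
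\]
Hence \eqref{2.4} and \eqref{3.1} imply
\[
|\phi(t)|\le C\min\{1,\kappa(t)\},\qquad t|\phi'(t)|\le C\kappa(t).
\]
Splitting the convolution at $t/2$ gives
\[
\frac d{dt}(k*\phi)(t)=k(\tfrac t2)\phi(\tfrac t2)+\int_0^{t/2}k'(t-r)\phi(r)\,dr+\int_0^{t/2}k(r)\phi'(t-r)\,dr .
\]
By \eqref{3.1}, the first and third terms, as well as $\eps\phi'(t)$, are bounded by $C\kappa(t)^2$. The second is bounded by $C$ times the last term in $\Theta$. Thus \eqref{3.16} gives $|\ell(t)-k(t)h_f|\le C\Theta(s,t)$. Since $\|\<h,\cdot-m\>\|_\mu\le\rho^{-1/2}|h|$ for $h\in H$, the assertion follows from \eqref{3.15}.
\end{proof}

\section{Proof of the main convergence results}\label{s4}

We return to the setting of Section \ref{s2}. In the Appendix we choose elementary pairs $(\eps_n,k_n)$ such that $k_n\to k$ and $\psi_n\to\psi$ pointwise on $(0,\infty)$. Let $X^{N,n,x}$ be the process of Section \ref{s3} on $H_N$, with pair $(\eps_n,k_n)$ and initial value $\pi_Nx$. We show there that, on a common probability space,
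\begin{equation}\label{4.1}
X^x_t=\lim_{N\to\infty}\lim_{n\to\infty}X_t^{N,n,x}\quad\text{in }L^2(\Omega;H),\qquad x\in H,\ t\ge0 .
\end{equation}
So for $f\in\mathcal FC_b^\infty$ the functions $x\mapsto\E f(X^{N,n,x}_t)$ converge boundedly and pointwise to $P_tf$.

The measure $\mu_N$ is the image under $\pi_N$ of $Z_N^{-1}e^{-\Phi\circ\pi_N}\gamma$. By (H1) and (H2) these densities converge boundedly and pointwise on $V$ to $Z^{-1}e^{-\Phi}$. In particular the radius $R_0$ can be chosen independently of $N$. By Fernique's theorem $\sup_N\|\pi_Nu\|_V$ has moments of all orders under $\gamma$. Hence the means of $\mu_N$, the vectors $h_f$ and the functions $\delta\Psi$ formed with $\mu_N$ converge to those formed with $\mu$.

By dominated convergence, the following statements therefore pass to the limit, for $f\in\mathcal FC_b^\infty$ and cylindrical $\Psi$:
\begin{itemize}
\item stationarity, reversibility and $(f,P_tf)_\mu\ge0$;
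\item the inequalities \eqref{3.9} and \eqref{3.10};
\item the inequality \eqref{3.11}, in the form
\begin{equation}\label{4.2}
|P_{t+1}f(x)-P_{t+1}f(y)|\le Ce^{CR^2}\kappa(t)^{1/2}(f,P_tf)_\mu^{1/2}\,|x-y|,\qquad|x|,|y|\le R;
\end{equation}
\item under (P), the inequalities \eqref{2.4} and \eqref{3.14}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T1}]
Assertion (i) is contained in this list. The space $\mathcal FC_b^\infty$ is dense in $L^2$ of every finite Borel measure on $H$, in particular of $\mu+P_t(x,\cdot)$. So \eqref{3.10} holds for all bounded Borel functions. This means that $P_t(x,\cdot)$ has a density in $L^2(\mu)$. All the listed inequalities now extend to $f\in L^2(\mu)$.

(ii) By closure, \eqref{3.9} holds for all $\Psi$ in the domain of $\nabla^*$. Take
\[
g=\psi(\lambda)(\psi(\lambda)-\mathcal L)^{-1}f,\qquad\Psi=\nabla g/\psi(\lambda).
\]
Then $f-\nabla^*\Psi=g$. The right hand side of \eqref{3.9} becomes $\|g\|_\mu^2+\psi(\lambda)^{-1}\|\nabla g\|_\mu^2=(f,g)_\mu$, which proves (ii).

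(iii) By \eqref{4.2} and $\kappa(\infty)=0$, $\|P_t(x,\cdot)-P_t(y,\cdot)\|_{TV}\to0$ uniformly for $x,y$ in bounded sets. Since $\mu=\int P_t(y,\cdot)\,\mu(dy)$, we get $\|P_t(x,\cdot)-\mu\|_{TV}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) We have already obtained \eqref{2.4}. Let $\mu(f)=0$, $\|f\|_\mu\le1$ and $t\ge2$. By \eqref{4.2}, \eqref{2.4} and \eqref{3.1},
\begin{equation}\label{4.3}
|P_tf(x)-P_tf(y)|\le Ce^{CR^2}\kappa(t)\,|x-y|,\qquad|x|,|y|\le R .
\end{equation}
Average over $y$ in a fixed ball of positive $\mu$-measure and use \eqref{2.4} again. This gives $|P_tf(x)|\le Ce^{C|x|^2}\kappa(t)$, and the bound for $p_t(x,\cdot)-1$ follows by duality.

(ii) Put $J(t)=\int_0^tk$. By (kl) there is $\vartheta>0$ with $tJ'(t)\ge\vartheta J(t)$ for large $t$. Together with \eqref{3.1} this gives $\kappa(t)\le k(t)/\vartheta$ for large $t$. It also gives $J(t/M)\le M^{-\vartheta}J(t)$ for fixed $M>1$ and large $t$. For $s=t/M$ we therefore have
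\[
\kappa(s)\le M\kappa(t),\qquad\frac st\,\kappa(s)\le\frac{J(s)}t\le2M^{-\vartheta}\kappa(t).
\]
Since $\kappa(\infty)=0$, it follows that
\[
\limsup_{t\to\infty}\frac{\Theta(t/M,t)}{\kappa(t)}\le\sqrt2\,M^{-\vartheta/2}.
\]
Letting $M\to\infty$ in \eqref{3.14} proves \eqref{2.5}.

Now fix $x\in H$. For $\|f\|_\mu\le1$ let $u_t=k(t)^{-1}(P_tf-\mu(f))-Qf$. By \eqref{4.3} and $\kappa\le k/\vartheta$, the function $u_t$ is Lipschitz on the ball $B(x,1)$, with a constant $\Lambda$ independent of $f$ and of large $t$. Hence for $0<r<1$,
\[
|u_t(x)|\le\Lambda r+\mu(B(x,r))^{-1/2}\|u_t\|_\mu .
\]
Every ball has positive measure, because $\mu$ is equivalent to a nondegenerate Gaussian measure. So \eqref{2.5} implies that $u_t(x)\to0$ uniformly in $f$. Since
\[
k(t)\,u_t(x)=\int f(y)\big(p_t(x,y)-1-k(t)\<x-m,y-m\>\big)\,\mu(dy),
\]
this is \eqref{2.6}.
\end{proof}

\section{Proof of the limit theorem}\label{s5}

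\begin{proof}[Proof of Theorem \ref{T3}]
For $g\in L^2(\mu)$ with $\mu(g)=0$ put $S_T(g)=\int_0^Tg(X_s)\,ds$. Then
\[
\E\,S_T(g)^2=2\int_0^T(T-s)(g,P_sg)_\mu\,ds .
\]
By \eqref{2.4} this is at most $CT^{2-\beta}\|g\|_\mu^2$ for all $T>0$. As $2-\beta>1$ and $X$ is stationary, Kolmogorov's criterion gives tightness. By \eqref{2.5} and $(g,Qg)_\mu=|h_g|^2$,
\begin{equation}\label{5.1}
\lim_{T\to\infty}T^{\beta-2}\,\E\,S_T(g)^2=\frac{2|h_g|^2}{\Gamma(3-\beta)} .
\end{equation}

For $h\in H_N$ let $g^h=\sum_j\<h,e_j\>\partial_jU$. Integration by parts shows that $\mu(g^h)=0$ and $h_{g^h}=h$. Convolving \eqref{2.2} with $k$ gives
\[
S_T(g^h)=\sum_j\<h,e_j\>(k*F^j)(T)-\big(k*\<X-X_0,h\>\big)(T).
\]
By the covariance computation in Lemma \ref{L1}, with $\eps=0$, the first term has the law of $(2/\Gamma(3-\beta))^{1/2}|h|B_T$ as a process. By stationarity the second is $O(T^{1-\beta})=o(T^{1-\beta/2})$ in $L^2(\Omega)$. So the theorem holds for $g^h$.

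For general $f$ take $h=\pi_Nh_f$. By \eqref{5.1}, applied to $f-\mu(f)-g^h$, the rescaled processes for $f$ and $g^h$ differ asymptotically by at most $C|h_f-\pi_Nh_f|$ in $L^2(\Omega)$, at each time. Letting $N\to\infty$ identifies the finite-dimensional limits.
\end{proof}

\section{Examples of kernels}\label{s6}

The kernels below appear in \cite[Section 6]{LRS21}, and all satisfy (k).

\begin{Example}[Caputo and multi-term derivatives]\rm
Let $k(t)=\sum_{j=1}^n\alpha_jt^{-\beta_j}/\Gamma(1-\beta_j)$ with $\alpha_j>0$ and $0<\beta_1<\dots<\beta_n<1$. Then (kl) holds, and under (P) the exact order of convergence is $t^{-\beta_1}$.
\end{Example}

\begin{Example}[Distributed order derivative]\rm
Let $k(t)=\int_0^1t^{-\beta}\,\Gamma(1-\beta)^{-1}d\beta$. Then $k(t)\sim1/\log t$ as $t\to\infty$, and (kl) holds. Under (P) the exact order of convergence is $1/\log t$.
\end{Example}

\begin{Example}[Integrable kernels]\rm
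For $k(t)=e^{-at}t^{-\beta}/\Gamma(1-\beta)$ with $a>0$, and for the kernel of the gamma subordinator, (kl) fails. Theorems \ref{T1} and \ref{T2}(i) apply, with $\kappa(t)=O(1/t)$.
\end{Example}

\section{Applications to stochastic (partial) differential equations}\label{s7}

\subsection{Multi-well potentials}
Let $H=V=\R^d$ and $U\in C^2(\R^d)$. Suppose that $\nabla^2U$ is bounded below and of polynomial growth, and that $\<\nabla U(x),x\>\ge a|x|^2-b$ for some $a,b>0$. Then $U-\frac a4|x|^2$ is bounded below, so (H1)--(H3) hold with $A=\frac a2\mathrm{Id}$ and $c_0=0$. Condition (P) holds by the Lyapunov criterion of \cite{BBCG08}. This covers the double well $U(x)=\frac b4(|x|^2-1)^2$ for every $b>0$, and settles the question of \cite{LLL17} for this class of potentials. For example, if $\Sigma$ is the covariance matrix of $\mu$ and (kl) holds, then
\[
\E X_t^x=m+k(t)\,\Sigma\,(x-m)+o(k(t)).
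\]

\begin{Remark}\rm
Consider instead the Langevin diffusion run up to an inverse $\beta$-stable subordinator. The autocorrelation of a centred observable $f$ is then asymptotic to $k(t)(f,(-\mathcal L)^{-1}f)_\mu$. For a double well this constant can be exponentially large in the barrier height. For \eqref{1.1} the constant is $|h_f|^2\le\|\Sigma\|\,\|f\|_\mu^2$. So the two models have the same exponent but different asymptotics. In \eqref{1.1} a barrier can delay the asymptotic regime, but it enters the leading term only through $\mu$.
\end{Remark}

In the next three examples the space variable is $z\in(0,1)$. We fix $q>2$ and $W\in C^2(\R)$ with
\[
c|r|^{q-2}-C\le W''(r)\le C(1+|r|)^{q-2},\qquad c>0 .
\]
Examples are $W(r)=\frac14(r^2-1)^2$ and $W(r)=|r|^q/q$. Such a function satisfies
\begin{equation}\label{7.1}
(W'(r)-W'(s))(r-s)\ge c'|r-s|^q-C|r-s|^2,\qquad c'>0 .
\end{equation}
It differs from its convex envelope only on a compact set, so it is the sum of a convex and a bounded function. This gives (P) in each example. Condition (H2) follows from H\"older's inequality. Condition (H1) follows from the convergence of Fourier series in $L^q$ and the a.s.\ convergence in $L^q$ of $\sum_jj^{-1}g_j\sin(j\pi z)$ and $\sum_jj^{-1}g_j\cos(j\pi z)$. We shall see that (H3) holds with $c_0>0$. Hence Theorems \ref{T1}--\ref{T3} apply, with the stated conditions on $k$, and $X^x$ is a solution for every $x\in H$. For the deterministic time-fractional versions of these models see \cite{TYZ19}.

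\subsection{Stochastic Allen--Cahn equations}
Consider
\[
\partial_t^{*k}(X-x)=\partial_z^2X-W'(X)+\xi
\]
with Dirichlet boundary conditions and noise that is white in space. Take $H=L^2$, $V=L^q$, the sine basis, $a_j=(\pi j)^2$ and $\Phi(u)=\int_0^1W(u)\,dz$. Then (H3) follows from \eqref{7.1}. Here $\gamma$ is the law of the Brownian bridge, and for the quartic $W$ the limit $\mu$ is the $\Phi^4_1$ measure.

\subsection{Stochastic Cahn--Hilliard equations}
Consider
\[
\partial_t^{*k}(X-x)=\partial_z^2\big(-\partial_z^2X+W'(X)\big)+\xi
\]
with Neumann boundary conditions and zero mean. Let $H$ and $V$ be the mean-zero subspaces of $H^{-1}$ and $L^q$. Take $e_j=\sqrt2\,\pi j\cos(\pi jz)$, $a_j=(\pi j)^4$ and $\Phi$ as before. Then $\xi$ is the spatial derivative of a noise that is white in space. Condition (H3) follows from \eqref{7.1} and $\|u\|_{L^2}^2\le\|\partial_zu\|_{L^2}\|u\|_{H^{-1}}$. The choice $W(r)=|r|^q/q$ gives a porous medium equation with a fourth order term.

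\subsection{Stochastic thin film growth equations}
Consider
\[
\partial_t^{*k}(X-x)=-\partial_z^4X+\partial_z\big(W'(\partial_zX)\big)+\xi
\]
with $X=\partial_z^2X=0$ on the boundary. Take $H=L^2$, $V=W_0^{1,q}$, the sine basis, $a_j=(\pi j)^4$ and $\Phi(u)=\int_0^1W(\partial_zu)\,dz$. Condition (H3) follows from \eqref{7.1} and $\|\partial_zu\|_{L^2}^2\le\|\partial_z^2u\|_{L^2}\|u\|_{L^2}$. For $W(r)=|r|^q/q$ the nonlinear term is the $q$-Laplacian.

\appendix
\section{Proof of Proposition \ref{P0} and of \eqref{4.1}}

Part (i) of the next lemma is the usual convexity inequality for memory terms (cf.\ \cite{Za09}). It is an integral counterpart of the strong dissipativity in \cite{LRS21}.

\begin{Lemma}\label{LA}
Let $(\eps,k)$ be an elementary pair, or let $\eps=0$ and $k$ satisfy {\rm(k)}.
\begin{enumerate}[label=(\roman*)]
\item Let $Y=y+\tk*g$ with $y\in H_N$, $g\in L^{q/(q-1)}(0,T;H_N)$ and $Y\in L^q(0,T;H_N)$. Then $|Y|^2\le|y|^2+2\tk*\<Y,g\>$ a.e.
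\item Let $0\le u\in L^1(0,T)$ satisfy $u\le a+b\,\tk*u$ with $a,b\ge0$, and let $\psi(\lambda)\ge2b$. Then $u(t)\le2ae^{\lambda t}$ a.e.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By one-sided mollification we may assume that $g$ is smooth and vanishes near $0$. Extend $Y$ by $y$ to negative times. Then
\[
g(t)=\eps Y'(t)+(k*Y')(t)=\eps Y'(t)+\int_0^\infty\big(Y(t)-Y(t-s)\big)\,|k'(s)|\,ds .
\]
Since $2\<u,u-v\>\ge|u|^2-|v|^2$, we get $2\<Y,g\>\ge\eps(|Y|^2)'+k*(|Y|^2)'$. Now convolve with $\tk\ge0$.

(ii) Iterate the inequality and use $b\int_0^\infty e^{-\lambda t}\tk(t)\,dt\le\frac12$.
\end{proof}

\emph{Step 1: uniqueness and dependence on the initial value.}
Let $X,X'$ be solutions with initial values $x,x'$. We apply Lemma \ref{LA}(i) to $\pi_N(X-X')$, and (H3) to $\pi_NX$ and $\pi_NX'$. The remaining error is bounded by
\[
\big(\|D\Phi(X)-D\Phi(\pi_NX)\|_{V^*}+\|D\Phi(X')-D\Phi(\pi_NX')\|_{V^*}\big)\,\|\pi_N(X-X')\|_V .
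\]
By (H1) and (H2) it tends to $0$ in $L^1(0,T)$. Hence $Y=X-X'$ satisfies
\begin{equation}\label{A.1}
|Y|^2+2c_0\,\tk*\|Y\|_V^q\le|x-x'|^2+2C_1\,\tk*|Y|^2 .
\end{equation}
Lemma \ref{LA}(ii) gives \eqref{2.3} for a.e.\ $t$. The same argument applies to the equations on $H_N$, and to elementary pairs with $\psi(\lambda_0)\ge4C_1$.

\emph{Step 2: approximation of the kernel.}
Let $\eps_n=1/n$. Choose finitely supported measures $c^n$ such that $(1+\theta)^{-1}c^n\to(1+\theta)^{-1}c$ weakly on $(0,\infty)$, and let $k_n(t)=\int e^{-\theta t}c^n(d\theta)$. Then $k_n\to k$ on $(0,\infty)$ and $\psi_n\to\psi$ on $\mathbb C\setminus(-\infty,0]$. We consider only $n$ with $\psi_n(\lambda_0)>8C_1$. The continuity theorem for Laplace transforms gives $\tilde K_n\to\tilde K$ locally uniformly. The densities $\tk_n$ are monotone, so they converge pointwise, and by Scheff\'e's lemma $\tk_n\to\tk$ in $L^1_{\rm loc}$.

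We put all noises on one probability space. Writing $\tk(t)=\int e^{-\theta t}\tilde c(d\theta)$, we have
\[
2\tilde K(t)=\int_\R|e^{i\omega t}-1|^2\varsigma(\omega)^2d\omega,\qquad
\varsigma(\omega)^2=\frac1\pi\int\frac{\tilde c(d\theta)}{\theta^2+\omega^2}=-\frac1{\pi\omega}\,\mathrm{Im}\,\frac1{\psi(i\omega)} .
\]
With independent white noises $\mathcal W_j,\mathcal W_j'$ on $\R$, the processes
\[
F^j_t=\int(\cos\omega t-1)\,\varsigma(\omega)\,\mathcal W_j(d\omega)+\int\sin(\omega t)\,\varsigma(\omega)\,\mathcal W_j'(d\omega)
\]
satisfy \eqref{2.1}. Define $F^{n,j}$ in the same way from $\psi_n$. Since $\varsigma_n\to\varsigma$ pointwise and the variances converge, $F^{n,j}_t\to F^j_t$ in $L^2(\Omega)$. By \eqref{2.1} the convergence is locally uniform in $t$.

Fix $N$. Let $X^n$ be the solution on $H_N$ with pair $(\eps_n,k_n)$ and noise $F^n=\sum_{j\le N}F^{n,j}e_j$, which exists by Lemma \ref{L1}. Give the initial value the law $\mu_N$. Then $X^n_t$ has law $\mu_N$, so $g^n_t=\nabla U(X^n_t)$ is bounded in $L^2$, uniformly in $n$ and $t$. For two indices $n,l$ put
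\[
e=(\tk_l-\tk_n)*g^l+F^n-F^l,\qquad Y=X^n-X^l-e=-\tk_n*(g^n-g^l).
\]
Then $\sup_{t\le T}\E|e_t|^2\to0$ as $n,l\to\infty$. By Lemma \ref{LA}(i) and (H3),
\[
|Y|^2\le2\tk_n*\big(C_1|Y+e|^2+|e|\,|g^n-g^l|\big).
\]
Taking expectations and using Lemma \ref{LA}(ii), we obtain $\sup_{t\le T}\E|X^n_t-X^l_t|^2\to0$.

The maps $x\mapsto X_t^{N,n,x}$ are Lipschitz, uniformly in $n$ and $t\le T$, by Step 1. Every ball has positive $\mu_N$-measure. Averaging over small balls therefore gives convergence in $C([0,T];L^2(\Omega;H_N))$ for every initial point. Call the limit $X^{N,x}$. It satisfies \eqref{2.3} and preserves $\mu_N$. By uniform integrability we can pass to the limit in the equation, so $X^{N,x}$ solves the equation on $H_N$ for $\mu_N$-a.e.\ initial value.

\emph{Step 3: approximation of the space.}
The sets $S_R=\{x\in V:\sup_N\Phi(\pi_Nx)\le R\}$ increase to $V$. In this step we integrate the initial value with respect to $\gamma$ restricted to $S_R$, and $\E$ includes this integral. Let $\gamma_N$ be the image of $\gamma$ under $\pi_N$. The law of $\pi_Nx$ is dominated by $e^{R-\Phi}\gamma_N$, which is a multiple of $\mu_N$. By invariance, the law of $X^N_t$ is dominated by $C_R\gamma_N$, for all $N$ and $t$. Hence all moments of $\|X_t^N\|_V$ are uniformly bounded, and for every $p<\infty$
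\begin{equation}\label{A.2}
\sup_{M\ge N}\,\sup_{t\ge0}\,\E\|X^M_t-\pi_NX^M_t\|_V^p\longrightarrow0\qquad(N\to\infty).
\end{equation}
For $M>N$ let $Y=X^N-\pi_NX^M$. The noise cancels in this difference, and Lemma \ref{LA}(i) and (H3) give
\[
|Y|^2\le2\tk*\big(C_1|Y|^2+\|D\Phi(X^M)-D\Phi(\pi_NX^M)\|_{V^*}\|Y\|_V\big).
\]
By (H2), \eqref{A.2} and Lemma \ref{LA}(ii), $\sup_{t\le T}\E|Y_t|^2\to0$ as $N\to\infty$, uniformly in $M$.

Thus $X^N_t$ is a Cauchy sequence in $L^2$ with values in $H$, uniformly in $t\le T$. All norms on a fixed $H_L$ are equivalent, so by \eqref{A.2} it is also Cauchy in every $L^p$ with values in $V$. The limit therefore solves \eqref{2.2} for $\gamma$-a.e.\ $x\in S_R$. As $R$ is arbitrary, we have a solution for $\mu$-a.e.\ $x$. Every ball in $H$ meets some $S_R$ in a set of positive $\gamma$-measure. As in Step 2, the uniform Lipschitz bound gives convergence in $C([0,T];L^2(\Omega;H))$ for every $x\in H$. This defines $X^x$, as for the generalized solutions in \cite{DR02}, and proves \eqref{4.1} and \eqref{2.3}.

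\emph{Step 4: every initial value.}
Let $x\in H$, and choose $x_l\to x$ such that each $X^{x_l}$ is a solution. By Step 1, any solution with initial value $x$ is the limit of the $X^{x_l}$, and so equals $X^x$. If $\dim H<\infty$, then \eqref{2.3} shows that $X^{x_l}$ converges a.s.\ in $L^q(0,T;V)$. If $c_0>0$, the same follows from \eqref{A.1}, because $\tk\ge\tk(T)>0$ on $(0,T]$. In both cases (H2) allows us to pass to the limit in \eqref{2.2}, so $X^x$ is a solution. \qed

\end{document}
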